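\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HFB}{\widehat{HFB}}
\newcommand{\CF}{\widehat{CF}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Burau Minors and the Vandermonde Determinant]{Burau Minors, Heegaard Floer Homology, and the Vandermonde Determinant}
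\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boninger showed that if $B$ is the unreduced Burau matrix of a braid, then each minor of $B - \lambda I$ is the graded Euler characteristic of a triply graded Heegaard Floer invariant of the braid. We give a short proof, carried out in the complex plane. The two Alexander gradings are read from the words spelled by the $\beta$ curves. The Maslov grading is read from the phase of a Vandermonde determinant, which also supplies the signs in the Leibniz formula. All three gradings are absolute, and the argument covers the minors for which the original Heegaard diagram is inadmissible.
\end{abstract}

\section{Introduction}

The unreduced Burau representation
$$
\psi_n : B_n \to GL_n(\Z[t^{\pm 1}])
$$
is a matrix of Fox derivatives \cite[Chapter 3]{bir74}, and the generators of a Heegaard Floer complex are the terms in the determinant of such a matrix \cite[Section 3]{ras03}. Boninger combined these facts to categorify all minors of $\psi_n - \lambda I_n$. The purpose of this paper is to give a simpler proof of his theorem.

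\begin{thm}[{\cite[Theorem 1.1]{bon25}}]
\label{thm:main}
Let $\rho \in B_n$, let $\bj, \bk \subset \{1, \dots, n\}$ have the same size $m \geq 1$, and let $A$ be the submatrix of $\psi_n(\rho) - \lambda I_n$ with rows $\bj$ and columns $\bk$. There is a triply graded Heegaard Floer homology group
$$
\HFB(\rho, \bj, \bk) = \bigoplus_{a, b, c \in \Z} \HFB_{a,b,c}(\rho, \bj, \bk),
$$
determined up to graded isomorphism by $\rho$, $\bj$ and $\bk$, such that
\begin{equation}
\label{eq:main}
\sum_{a,b,c} (-1)^c \, t^a \lambda^b \rk \HFB_{a,b,c}(\rho, \bj, \bk) = \det(A).
\end{equation}
\end{thm}

The left side of (\ref{eq:main}) is what \cite{bon25} calls the Poincar\'e polynomial. Our proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item The curve $\beta_j$ spells the word $\rho(g_j)\, h\, g_j^{-1} h^{-1}$, whose Fox derivatives form the $j$th row of $\psi_n(\rho) - \lambda I_n$.
\item We define each grading by a formula in the plane. The formulas are such that the generators are the signed terms of $\det(A)$.
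\item The boundary of any Whitney disk can be filled in again inside $\Sym^m(\C) \cong \C^m$. This shows at once that the differential and the continuation maps respect all three gradings.
\end{enumerate}

\subsection{Discussion and related work}

The proof in \cite{bon25} develops an intersection calculus for the infinite cyclic cover of the punctured disk, and embeds a Heegaard surface in $S^3$ using a bridge presentation of the mirrored braid closure. It defines relative Alexander gradings there, and lifts each one by a case analysis of difference curves. It then finds the parity of the Maslov grading using Krutowski's decomposition of domains into bigons and rectangles \cite{kru22}. We need none of these steps. From Floer theory we use only the existence and isotopy invariance of the groups, and the standard descriptions of the Maslov index; these are also used in \cite{bon25}.

We obtain a little more than the original statement. Our Maslov grading is absolute rather than relative. In addition, the diagram of \cite{bon25} is inadmissible when $\bj \cap \bk$ contains a cycle of the permutation of $\rho$, as it does for the full matrix. We repair this with one extra basepoint per cycle. In all other cases our diagram, and hence our group, is Boninger's; see Section \ref{sec:compare}. We do not revisit the results of \cite{bon25} on quantum $\mathfrak{gl}(1|1)$.

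The ingredients all have precedents. Boninger's diagram generalizes Rasmussen's \cite{ras03}. Anghel and Juh\'asz draw a similar diagram with concentric semicircles, and place marked points on its handles, to define a different braid invariant \cite{aj26}. Grading Floer homology by the phase of a volume form is the method of graded Lagrangians \cite{sei00}, and Manolescu applied it to bridge diagrams with a form containing a Vandermonde factor \cite{man06}. Our Maslov grading adapts his idea. Finally, there are general theorems identifying the Euler characteristics of sutured and bordered sutured Floer homology with torsion-type invariants \cite{fjr11, mr26}. We do not use them.

\subsection{Outline}

Section \ref{sec:not} fixes notation. Section \ref{sec:burau} recalls the Burau representation and carries out step (i), and Section \ref{sec:hf} states the facts we quote from Floer theory. We prove Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:ext} compares our groups with the original ones and treats the Gassner representation.

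\section{Notation}
\label{sec:not}

Write $[n] = \{1, \dots, n\}$, $\bj = \{j_1 < \dots < j_m\}$ and $\bk = \{k_1 < \dots < k_m\}$. For $r \in [n]$, let $z_r = r$ and $w_r = -r$ in $\C$. Let $u_r$ and $o_r$ be the upper and lower halves of the circle $|\zeta| = r$, with $u_r$ oriented from $z_r$ to $w_r$. Let $\ell$ be the negative imaginary axis, and let $D$ be the closed disk with diameter $[\frac12, n + \frac12]$. See Figure \ref{fig:plane}.

We represent a braid $\rho \in B_n$ by a diffeomorphism of $\C$ which is supported in the interior of $D$ and permutes the $z_r$, and we define $\nu \in S_n$ by $\rho(z_r) = z_{\nu(r)}$. Signs of permutations lie in $\{\pm 1\}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\fill[gray!20] (1.5,0) circle (1);
\draw[dashed] (0,0) -- (0,-2.6) node[right] {$\ell$};
\fill (0,0) circle (1.2pt) node[above] {\small $0$};
\foreach \r in {1,2}{
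  \draw[red, thick] (\r,0) arc (0:180:\r);
  \draw[blue, thick] ({\r-0.25},0) arc (180:0:0.25) arc (0:-180:{\r+0.25})
     arc (180:0:0.25) arc (-180:0:{\r-0.25});
  \fill (\r,0) circle (1.2pt) node[below] {\scriptsize $z_{\r}$};
  \fill (-\r,0) circle (1.2pt) node[below] {\scriptsize $w_{\r}$};
  \node[above] at (0,\r) {\small $u_{\r}$};
}
\node at (-0.95,-1.15) {\small $\beta_1$};
\node at (-1.85,-1.7) {\small $\beta_2$};
\node at (2.55,0.75) {\small $D$};
\end{tikzpicture}
\caption{The curves for the trivial braid in $B_2$. A general braid changes the $\beta$ curves only inside the shaded disk.}
\label{fig:plane}
\end{figure}

\section{Background on the Burau Representation}
\label{sec:burau}

\subsection{Words and weights}

A generic path in $\C$ \emph{spells} a word in the letters $g_1, \dots, g_n, h$, as follows. We record $g_r$ or $g_r^{-1}$ when the path crosses $u_r$ outward or inward, and $h$ or $h^{-1}$ when it crosses $\ell$ leftward or rightward. The \emph{weight} of a word, or of a path spelling it, is the monomial obtained by substituting $g_r \mapsto t$ and $h \mapsto \lambda$.

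The exponents of a weight are intersection numbers. In particular, if $\gamma$ is a $1$-cycle with winding number $n_p$ about each point $p$, then
\begin{equation}
\label{eq:winding}
\text{the weight of $\gamma$ is } \ \lambda^{-n_0} \prod_{r = 1}^n t^{\,n_{w_r} - n_{z_r}},
\end{equation}
as one sees by checking small loops about $0$, $z_r$ and $w_r$.

Base the group $\pi_1(D \setminus \{z_1, \dots, z_n\})$ on the lower half of $\partial D$. Spelling identifies it with the free group on $g_1, \dots, g_n$, and $\rho$ sends $g_j$ to a conjugate of $g_{\nu(j)}$. The Burau matrix is the abelianized Fox Jacobian of this automorphism \cite[Chapter 3]{bir74}. Explicitly, write $\rho(g_j)$ as any word. Then
\begin{equation}
\label{eq:fox}
\psi_n(\rho)_{jk} = \sum_{\rho(g_j) = U g_k V} \text{weight}(U) \ - \sum_{\rho(g_j) = U g_k^{-1} V} \text{weight}(U g_k^{-1}),
\end{equation}
where the sums run over the occurrences of $g_k$ and $g_k^{-1}$ in that word.

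\begin{rmk}
Formula (\ref{eq:fox}) is the coefficient of the lift of $g_k$ in the lift of $\rho(g_j)$ to the infinite cyclic cover, which is the entry computed in \cite[Section 3.2]{bon25}. For the transposed convention, exchange $\bj$ and $\bk$ throughout.
\end{rmk}

\subsection{The curves $\beta_j$}

Take the clockwise boundary of a thin regular neighborhood of $o_j$, and let $\beta_j$ be its image under $\rho$. We assume that each $\beta_j$ is transverse to each $u_k$. The curves $\beta_j$ bound disjoint disks, and the disk bounded by $\beta_j$ contains $w_j$ and $z_{\nu(j)}$ but no other marked point. Let $b_j$ be the point where $\beta_j$ enters $D$.

Given $p \in \beta_j \cap u_k$, set $\sgn(p) = 1$ if $\beta_j$ crosses $u_k$ outward at $p$, and $\sgn(p) = -1$ otherwise. Let $\wt(p)$ be the weight of the path which follows $\beta_j$ from $b_j$ to a point next to $p$ on the inner side of $u_k$.

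\begin{lemma}
\label{lem:word}
The closed curve $\beta_j$ has weight $1$, and
$$
\sum_{p \in \beta_j \cap u_k} \sgn(p) \wt(p) = \psi_n(\rho)_{jk} - \lambda \delta_{jk}.
$$
\end{lemma}

\begin{proof}
Starting from $b_j$, the curve spells $\rho(g_j)$ inside $D$. It then crosses $\ell$, turns around $w_j$, and crosses $\ell$ again. The whole word is
$$
\rho(g_j) \, h \, g_j^{-1} h^{-1},
$$
which has weight $1$ since $\rho(g_j)$ has weight $t$. By (\ref{eq:fox}), the points in $D$ contribute $\psi_n(\rho)_{jk}$. The one remaining point lies on $u_j$, and has sign $-1$ and weight $t \lambda t^{-1} = \lambda$.
\end{proof}

\section{Background on Heegaard Floer Theory}
\label{sec:hf}

\subsection{Whitney disks}

A \emph{diagram} $\cH = (\Sigma, \alpha, \beta)$ consists of a compact, connected, oriented surface with nonempty boundary, together with two transverse families of $m$ disjoint simple closed curves. The boundary circles play the role of basepoints. The products of the curves are tori $\T_\alpha, \T_\beta \subset \Sym^m(\Sigma)$, and a \emph{generator} is a point of $\T_\alpha \cap \T_\beta$.

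A \emph{Whitney disk} $\phi$ from $x$ to $y$ is a disk in $\Sym^m(\Sigma)$ whose oriented boundary runs from $x$ to $y$ in $\T_\alpha$ and returns in $\T_\beta$. Its \emph{domain} $\cD$ is the $2$-chain whose multiplicity at $p$ is the intersection number of $\phi$ with $\{p\} \times \Sym^{m-1}(\Sigma)$. The domain vanishes near $\partial \Sigma$, and $\partial \cD$ is the $1$-cycle traced out by the boundary of $\phi$.

The \emph{Maslov index} $\mu(\phi)$ is defined from a loop of totally real subspaces. Follow the tangent spaces of $\T_\alpha$ from $x$ to $y$, and at each point of $y$ rotate the $\alpha$ line clockwise onto the $\beta$ line. Then follow the tangent spaces of $\T_\beta$ back to $x$, and at each point of $x$ rotate the $\beta$ line counterclockwise onto the $\alpha$ line. If $\Omega$ is a nowhere zero complex volume form along $\phi$, then $\pi \mu(\phi)$ is the total change in the argument of $\Omega$ on a basis carried continuously around this loop.

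The index can also be computed from the domain by Lipshitz's formula
\begin{equation}
\label{eq:lip}
\mu(\phi) = e(\cD) + n_x(\cD) + n_y(\cD).
\end{equation}
Here $n_x(\cD)$ is the sum, over the points of $x$, of the average multiplicity in the four adjacent quadrants. The Euler measure $e$ is additive, and is the Euler characteristic on subsurfaces without corners. The formula is \cite[Corollary 4.10]{lip06}, and it holds for any number of curves on a surface of any genus; see \cite[Theorem 4.1]{sar11}.

\subsection{The Floer complex}

We quote the following from Ozsv\'ath and Szab\'o \cite[Sections 4, 6 and 7]{os04}, in the form for surfaces with boundary due to Juh\'asz \cite{juh06}.

\begin{thm}
\label{thm:hf}
Suppose that the $2m$ curves of $\cH$ are linearly independent in $H_1(\Sigma)$.
\begin{enumerate}[label=(\alph*)]
\item Counting holomorphic disks, for a generic path of almost complex structures, defines a differential $\partial$ on the free abelian group $\CF(\cH)$ on the generators. If $y$ appears in $\partial x$, then there is a Whitney disk of index $1$ from $x$ to $y$.
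\item Let $\cH'$ be obtained from $\cH$ by changing the almost complex structures, or by a finger move which creates two intersection points and fixes the existing ones. Then there is a quasi-isomorphism $F : \CF(\cH) \to \CF(\cH')$. If $y$ appears in $F(x)$, then there is a Whitney disk of index $0$ from $x$ to $y$ in $\cH'$.
\end{enumerate}
\end{thm}

The hypothesis says that $\cH$ is balanced and has no nonzero periodic domains. It is therefore admissible, and the signs in $\partial$ are unique up to equivalence. For a finger move, $F$ counts index $0$ disks whose boundary follows the isotopy. As the isotopy is stationary near $x$, sliding the moving part of the boundary to $x$ gives the ordinary Whitney disk in (b).

\section{The Burau Representation and Heegaard Floer Homology}
\label{sec:proof}

\subsection{The Heegaard diagram}

Let $P$ be the sphere $\C \cup \{\infty\}$ with small open disks about $0$, $\infty$ and all $z_r$ and $w_r$ removed. We take the disks small enough to miss the curves $\beta_j$.

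\begin{defn}
\label{def:diagram}
For each $k \in \bk$, join the boundary circles of $P$ at $z_k$ and $w_k$ by an annulus $T_k$, preserving orientability. Close up $u_k \cap P$ across $T_k$ to form a curve $\alpha_k$. For each cycle of $\nu$ contained in $\bj \cap \bk$, remove a small open disk from $T_k \setminus \alpha_k$, where $k$ is the least element of the cycle. Call the resulting surface $\Sigma$, and set
$$
\cH(\rho, \bj, \bk) = \big(\Sigma, \{\alpha_k\}_{k \in \bk}, \{\beta_j\}_{j \in \bj}\big).
$$
\end{defn}

\begin{lemma}
\label{lem:indep}
The curves of $\cH(\rho, \bj, \bk)$ are linearly independent in $H_1(\Sigma)$.
\end{lemma}

\begin{proof}
The core circle of $T_k$ meets $\alpha_k$ once and misses the other curves, so a relation can involve only $\beta$ curves. It thus suffices to show that every component of their complement meets $\partial \Sigma$. The part of $P$ outside these curves does. Starting inside $\beta_j$, go to the circle at $z_{\nu(j)}$. If $\nu(j) \notin \bk$, this circle lies in $\partial \Sigma$. Otherwise $T_{\nu(j)}$ leads to the circle at $w_{\nu(j)}$, which is outside all the curves if $\nu(j) \notin \bj$, and inside $\beta_{\nu(j)}$ if $\nu(j) \in \bj$. Continuing, we reach $\partial \Sigma$ unless the whole cycle of $j$ lies in $\bj \cap \bk$. In that case we pass through an annulus from which a disk was removed.
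\end{proof}

We can therefore define $\HFB(\rho, \bj, \bk)$ to be the homology of $\CF(\cH(\rho, \bj, \bk))$.

\subsection{Gradings}

Write a generator as $x = \{x_1, \dots, x_m\}$, where $x_s \in \beta_{j_s} \cap u_{k_{\sigma(s)}}$ and $\sigma \in S_m$. Its \emph{Alexander gradings} are defined by
\begin{equation}
\label{eq:alex}
t^{A_1(x)} \lambda^{A_2(x)} = \prod_{s = 1}^m \wt(x_s).
\end{equation}

For the Maslov grading, let $q(\zeta) = \prod_{r=1}^n (\zeta - w_r)$. On a product of $m$ disjoint oriented curves missing the $w_r$, consider the nowhere zero function
$$
\Theta(\zeta_1, \dots, \zeta_m) = \prod_{r < s} (\zeta_r - \zeta_s) \cdot \prod_{s = 1}^m \frac{\tau_s}{q(\zeta_s)},
$$
where $\tau_s \in \C$ is the unit tangent to the $s$th curve at $\zeta_s$. Let $\Theta_\alpha$ be this function for the open arcs $u_{k_1}, \dots, u_{k_m}$, and $\Theta_\beta$ this function for $\beta_{j_1}, \dots, \beta_{j_m}$.

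The function $\Theta_\alpha$ is defined on a cube and does not involve $\rho$, so we may fix a continuous argument $\theta_\alpha$ for it once and for all. The function $\Theta_\beta$ also has a continuous argument. Indeed, as $\zeta_s$ goes once around $\beta_{j_s}$, both $\tau_s$ and $q(\zeta_s)$ wind once clockwise, while the differences $\zeta_r - \zeta_s$ have winding number zero because the curves bound disjoint disks. Let $\theta_\beta$ be the argument whose value at $(b_{j_1}, \dots, b_{j_m})$ lies in $[0, 2\pi)$.

Let $a_s \in (0, \pi)$ be the counterclockwise angle from the $\beta$ line to the $\alpha$ line at $x_s$, and put $a(x) = a_1 + \dots + a_m$. The \emph{Maslov grading} of $x$ is
\begin{equation}
\label{eq:maslov}
M(x) = \frac{1}{\pi} \big( \theta_\beta(x) - \theta_\alpha(x) + a(x) \big).
\end{equation}

To pass from $\Theta_\beta(x)$ to $\Theta_\alpha(x)$, we reorder the points by $\sigma$ and multiply the tangent at $x_s$ by $\sgn(x_s) e^{i a_s}$. Since the Vandermonde product is alternating, this gives
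\begin{equation}
\label{eq:sign}
e^{i \pi M(x)} = e^{i a(x)} \, \frac{\Theta_\beta(x)}{\Theta_\alpha(x)} = \sgn(\sigma) \prod_{s = 1}^m \sgn(x_s).
\end{equation}
In particular, $M(x)$ is an integer.

\begin{lemma}
\label{lem:disk}
If $\phi$ is a Whitney disk from $x$ to $y$ in $\cH(\rho, \bj, \bk)$, then
$$
A_1(x) = A_1(y), \qquad A_2(x) = A_2(y), \qquad M(x) - M(y) = \mu(\phi).
$$
\end{lemma}

\begin{proof}
Let $\cD$ be the domain of $\phi$ and let $\gamma = \partial \cD$. Being null-homologous, $\gamma$ has intersection number zero with the core of each $T_k$. After a homotopy of $\phi$, its boundary is therefore a loop in $\Sym^m(P)$. The elementary symmetric functions $e_1, \dots, e_m$ identify $\Sym^m(\C)$ with $\C^m$, so this loop bounds a disk $\phi'$ in $\Sym^m(\C)$. We view $\phi'$ as a Whitney disk for the $\beta$ curves and the circles $|\zeta| = k$, $k \in \bk$.

The multiplicities of the domain $\cD'$ of $\phi'$ are the winding numbers $n_p$ of $\gamma$. The chains $\cD$ and $\cD'$ have the same boundary and vanish near $\infty$, so they agree on $P$. Hence
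\begin{equation}
\label{eq:mult}
n_0 = 0, \qquad n_{z_r} = n_{w_r} = d_r,
\end{equation}
where $d_r$ is the multiplicity of $\cD$ on $T_r$ for $r \in \bk$, and $d_r = 0$ otherwise. Let $d = \sum_r d_r$.

By (\ref{eq:winding}) and (\ref{eq:mult}), $\gamma$ has weight $1$. Push the $\alpha$ arcs of $\gamma$ to the inner sides of the $u_k$, where they spell nothing. The $\beta$ arcs run from $y$ to $x$, and each closed curve $\beta_j$ has weight $1$, so these arcs have total weight $\prod_s \wt(x_s) / \prod_s \wt(y_s)$. This proves the first two equalities.

Next, we compute $\mu(\phi')$ using the volume form
$$
de_1 \wedge \dots \wedge de_m = \prod_{r < s} (\zeta_r - \zeta_s) \, d\zeta_1 \wedge \dots \wedge d\zeta_m
$$
on $\C^m$. Its value on the unit tangents to the curves is $\Theta \cdot \prod_s q(\zeta_s)$, and $q$ winds $d$ times along $\gamma$. Thus
$$
\pi \mu(\phi') = \big(\theta_\alpha(y) - \theta_\alpha(x)\big) - a(y) + \big(\theta_\beta(x) - \theta_\beta(y)\big) + a(x) + 2 \pi d,
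$$
which says that $\mu(\phi') = M(x) - M(y) + 2d$. Finally, $\cD$ is obtained from $\cD'$ by trading two disks for an annulus, with multiplicity $d_r$ for each $r$. This lowers the Euler measure by $2d$ and changes nothing near $x$ or $y$. By (\ref{eq:lip}), $\mu(\phi) = \mu(\phi') - 2d = M(x) - M(y)$.
\end{proof}

By Lemma \ref{lem:disk} and Theorem \ref{thm:hf}(a), the differential preserves $A_1$ and $A_2$ and lowers $M$ by one. We let $\HFB_{a,b,c}(\rho, \bj, \bk)$ be the homology in grading $(A_1, A_2, M) = (a,b,c)$.

\subsection{The Euler characteristic}

\begin{prop}
\label{prop:euler}
Equation (\ref{eq:main}) holds.
\end{prop}

\begin{proof}
The Euler characteristic can be computed on the chain complex. By (\ref{eq:alex}) and (\ref{eq:sign}), it is
$$
\sum_x (-1)^{M(x)} t^{A_1(x)} \lambda^{A_2(x)} = \sum_{\sigma \in S_m} \sgn(\sigma) \prod_{s = 1}^m \ \sum_{p \in \beta_{j_s} \cap u_{k_{\sigma(s)}}} \sgn(p) \wt(p).
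$$
By Lemma \ref{lem:word}, the right side is the Leibniz formula for $\det(A)$.
\end{proof}

\subsection{Invariance}

\begin{prop}
\label{prop:inv}
Up to graded isomorphism, $\HFB(\rho, \bj, \bk)$ depends only on $\bj$, $\bk$ and the class of $\rho$ in $B_n$.
\end{prop}

\begin{proof}
The choices in Definition \ref{def:diagram} change the diagram only by a diffeomorphism which fixes the generators. Two representatives of a braid differ by an isotopy supported in the interior of $D$, and we take the disks removed from $P$ small enough to miss the moving $\beta$ curves. During the isotopy, a generator keeps its gradings for as long as its points persist as transverse intersections. This is because the exponents of weights are intersection numbers, and because (\ref{eq:maslov}) is an integer which varies continuously, $\theta_\beta$ being normalized at a point that does not move.

A generic isotopy is a composition of finger moves, their inverses, and isotopies through transverse diagrams. The last kind changes the diagram by a diffeomorphism matching the generators, and so amounts to a change of almost complex structures. Each step, and any change of almost complex structures, thus gives a quasi-isomorphism as in Theorem \ref{thm:hf}(b). By Lemma \ref{lem:disk}, this map preserves $A_1$, $A_2$ and $M$.
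\end{proof}

Propositions \ref{prop:euler} and \ref{prop:inv} prove Theorem \ref{thm:main}.

\section{Properties and Extensions}
\label{sec:ext}

\subsection{Comparison with the original groups}
\label{sec:compare}

Suppose that $\bj \cap \bk$ contains no cycle of $\nu$, so that the last step of Definition \ref{def:diagram} does nothing. Replacing boundary circles by basepoints then gives the diagram of \cite[Section 5.2]{bon25}, with $p_L = 0$ and $p_R = \infty$. The weight of a point of $D$ is $t$ raised to the sheet function of that paper, and the points of weight $\lambda$ are its anchor points. So the chain complex and the Alexander gradings are Boninger's, and $M$ lifts the relative grading given by the Maslov index. This case includes all codimension one minors of a braid whose closure is a knot.

Suppose instead that $\bj \cap \bk$ contains a cycle. In the diagram of \cite{bon25}, the disks bounded by the corresponding $\beta$ curves join up along the handles to form a subsurface containing no basepoint. These curves are then homologically dependent, and no isotopy makes the diagram admissible. This is the reason for the last step of Definition \ref{def:diagram}.

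We do not assert the isomorphism, stated in \cite[Section 6.1]{bon25}, between $\HFB(\rho, [n], [n])$ and the link Floer homology of the mirrored closure together with its axis. It is not part of Theorem \ref{thm:main}, and it fails for $n = 1$: both versions of the diagram have two generators, whereas the link Floer homology of the Hopf link has rank four.

\subsection{The Gassner representation}

Let $\rho$ be a pure braid, and give $g_r$ the weight $t_r$ in place of $t$. Then (\ref{eq:fox}) defines the Gassner matrix. Lemma \ref{lem:word} still holds, because $\rho(g_j)$ is conjugate to $g_j$. Lemma \ref{lem:disk} still holds, because (\ref{eq:mult}) treats each $r$ separately. The same proof therefore gives the Gassner version of the theorem from \cite[Section 6.2]{bon25}.

\begin{thm}
Let $\rho$ be a pure braid with Gassner matrix $G$. Then $\HFB(\rho, \bj, \bk)$ carries an invariant $\Z^{n+1}$-grading in addition to $M$, and its graded Euler characteristic is the minor of $G - \lambda I_n$ with rows $\bj$ and columns $\bk$.
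\end{thm}

\end{document}
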